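\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfnt}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thrm}[dfnt]{Theorem}
\newtheorem{prps}[dfnt]{Proposition}
\newtheorem{lmm}[dfnt]{Lemma}
\newtheorem{corl}[dfnt]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[dfnt]{Example}

\begin{document}

\title{A finite solution of the recurrence relation\\
of the quartic matrix model in every topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation functions of the quartic matrix model obey a recurrence
relation, which de Jong, Hock and Wulkenhaar solved by nested Catalan
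tables in genus zero with one boundary. We solve it for every genus and
any number of boundaries. The solution is a single finite sum that serves
all genera at once, and it is exact at finite matrix size and finite
coupling. Only diagrams of chords and threads without repeated threads
survive. Nested Catalan tables are recovered as a special case.
\end{abstract}

\section{Introduction}

Let $E=\mathrm{diag}(E_1,\dots,E_\N)$ be positive and $\lambda\geq0$. The
quartic matrix model, or quartic Kontsevich model, is the probability measure
\begin{equation}\label{measure}
d\mu(\Phi)=\frac{1}{\mathcal Z}
\exp\Big(-\N\Tr\Big(E\Phi^2+\frac{\lambda}{4}\Phi^4\Big)\Big)\,d\Phi
\end{equation}
on Hermitian $\N\times\N$-matrices. Fix $n$ matrix indices, which we
relabel as $1,\dots,n$ and call \emph{nodes}. We assume that
$E_{ab}:=E_a-E_b\neq0$ for different nodes $a,b$. A permutation
$\pi\in S_n$ with $c(\pi)$ cycles defines a moment and a rescaled cumulant,
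\begin{equation}\label{defG}
M(\pi):=\Big\langle\prod_{a=1}^n\Phi_{a\pi(a)}\Big\rangle,\qquad
G_\pi:=\N^{\,n+c(\pi)-2}\Big\langle\prod_{a=1}^n\Phi_{a\pi(a)}\Big\rangle_c\;.
\end{equation}
Both vanish for odd $n$. As a formal series in $\lambda$ one has
$G_\pi=\sum_{g\geq0}\N^{-2g}G^{(g)}_\pi$, where $G^{(g)}_\pi$ collects the
ribbon graphs of genus $g$. The cycles of $\pi$ are their boundaries.

The model comes from quantum field theory on noncommutative spaces. Grosse
and Wulkenhaar \cite{GW} found that each $G^{(g)}_\pi$ can be reduced
recursively to functions whose boundaries have length one or two; the
general recursion is written out in \cite{Hock}. Computing these basic
functions is a separate problem. The first planar cases were solved in
\cite{GHW,SW}, a scheme for the higher ones is given in \cite{BHW}, and an
all-genus description of the differentials in that scheme is conjectured in
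\cite{HLW}.

For $g=0$ and $c(\pi)=1$, de Jong, Hock and Wulkenhaar \cite{dJHW} carried
out the reduction explicitly. Their main theorem writes $G^{(0)}_\pi$ as a
sum of monomials in two-point functions (\emph{chords}) and factors
$1/E_{ab}$ (\emph{threads}), one for each nested Catalan table. The same
planar relation occurs in the two-matrix model, where Eynard and Orantin
\cite{EO05} had factorised its solution into recursively defined face
amplitudes. In higher topology the results known to us, \cite{GW,Hock} for
\eqref{measure} and \cite{EO08} for the two-matrix model, are recursions
that proceed genus by genus.

\medskip

To explain the problem we write the recurrence for the moments. Let $s_{ab}$
be the transposition of $a$ and $b$, and compose permutations from right to
left. Call a node $a$ \emph{active} for $\pi$ if $\pi(a)\neq\pi^{-1}(a)$,
that is, if its cycle has length at least three. For every active node,
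\begin{equation}\label{rec}
\big(E_{\pi(a)}-E_{\pi^{-1}(a)}\big)M(\pi)
=h\sum_{b\neq a}\frac{M(s_{ab}\pi)-M(\pi s_{ab})}{E_{ab}}\;,
\qquad h=-\frac{\lambda}{\N}\;,
\end{equation}
where $b$ runs over the nodes. The permutations without active nodes form
the set $\I_n=\{\iota:\iota^2=\mathrm{id}\}$ of involutions. A transposition
can cut a cycle, but it can also join two. Hence \eqref{rec} is circular:
already for $n=4$ it leads from $(1234)$ to $(123)(4)$ and back. Iteration
produces an infinite series in $h$, and the higher the genus, the more of
its terms are needed. \emph{Which of these terms survive?}

We prove that all but finitely many cancel. For every $\N$, every
$\lambda\geq0$ and every $\pi\in S_n$,
\begin{equation}\label{main-M}
M(\pi)=\sum_{\iota\in\I_n}\;\sum_{j=0}^{k(n-k-1)}
\Big(-\frac{\lambda}{\N}\Big)^{j}K_j(\pi,\iota)\,M(\iota)\;.
\end{equation}
Here $k$ is the number of $2$-cycles of $\iota$, and $K_j$ is the explicit
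sum \eqref{Kj} over sequences of $j$ transpositions. Theorem~\ref{main}
contains \eqref{main-M} and the corresponding formulae for $G_\pi$ and
$G^{(g)}_\pi$. The recurrence imposes no relation between the $M(\iota)$, so
it allows no further reduction. All multiple poles cancel as well: $K_j$ is
an integer combination of products of $2j$ \emph{different} threads. When
the chords cut a surface of any topology into discs whose dual graph is
simple, we obtain a product of Catalan sums. The case of a tree is the
theorem of \cite{dJHW}.

One feature of nested Catalan tables does not extend. Each of them
contributes a product of different threads with coefficient $\pm1$, whereas
Example~\ref{ex:two} exhibits a product whose coefficient is necessarily
$2$. We have no cancellation-free rule for these integers in general. We
show that the bound $k(n-k-1)$ is attained when $k\leq1$ or $n\leq5$, and
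leave open whether it always is.

Our proof starts by reading \eqref{rec} as an equation for commuting
operators. That loop equations can be written as commutation relations was
noticed in \cite{EO05}, and Ward identities of a similar shape are used for
Itzykson--Zuber correlators in \cite{DM}. An analogue of the polynomial
dependence on $h$ is known for rational Cherednik algebras at $t=0$, whose
central elements are recovered polynomially from their coefficient at the
identity \cite{BT}. We do not rely on these results.

Sec.~\ref{sec:sym} treats the symmetries of the recurrence and determines
its space of solutions. The cancellations are proved in Sec.~\ref{sec:red},
and Catalan tuples enter in Sec.~\ref{sec:pockets}. The main theorem follows
in Sec.~\ref{sec:main}. Appendix~\ref{app:ex} contains examples, and
Appendix~\ref{app:rec} derives \eqref{rec} from \eqref{measure}.

\section{Symmetries}\label{sec:sym}

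In Secs.~\ref{sec:sym}--\ref{sec:pockets} the $E_a$ and $h$ are
indeterminates. Put $\F=\mathbb Q(E_1,\dots,E_n)$, and let $V$ be the
vector space of functions from $S_n$ to the field $\F((h))$ of Laurent
series. We use the operators $(Jf)(\pi)=f(\pi^{-1})$ and
\begin{align*}
(D_af)(\pi)&=E_{\pi(a)}f(\pi),&
(R_af)(\pi)&=\sum_{x\neq a}\frac{f(\pi s_{ax})}{E_{ax}},&
Y_a&=D_a+hR_a,\\
(D'_af)(\pi)&=E_{\pi^{-1}(a)}f(\pi),&
(L_af)(\pi)&=\sum_{x\neq a}\frac{f(s_{ax}\pi)}{E_{ax}},&
Y'_a&=D'_a+hL_a=JY_aJ.
\end{align*}

\begin{dfnt}[solution]
A function $f\in V$ is a \emph{solution} if $Y_af=Y'_af$ for all $a$.
Equivalently, $f$ satisfies \eqref{rec} for all $\pi$ and all nodes $a$,
active or not.
\end{dfnt}

The $Y_a$ and $Y'_a$ are Gaudin Hamiltonians and their dynamical partners,
and the next lemma is a case of their known compatibility \cite{FMTV,MTV}.
We include the short verification.

\begin{lmm}\label{commute}
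The operators $Y_1,\dots,Y_n,Y'_1,\dots,Y'_n$ commute with each other.
\end{lmm}

\begin{proof}
Let $a\neq b$. The commutators $[s_{ab},s_{bx}]$, $[s_{bx},s_{xa}]$ and
$[s_{xa},s_{ab}]$ coincide in the group algebra. The elements
$H_a=\sum_{x\neq a}s_{ax}/E_{ax}$ therefore satisfy
\[
[H_a,H_b]=\sum_{x\neq a,b}[s_{ab},s_{bx}]
\Big(\frac1{E_{ab}E_{bx}}+\frac1{E_{bx}E_{xa}}+\frac1{E_{xa}E_{ab}}\Big)=0,
\]
so that $[R_a,R_b]=0$. Moreover,
$([D_a,R_b]f)(\pi)=\frac{E_{\pi(a)}-E_{\pi(b)}}{E_{ba}}f(\pi s_{ab})$ is
symmetric in $a,b$. This gives $[Y_a,Y_b]=0$, and conjugation by $J$ gives
$[Y'_a,Y'_b]=0$.

Now let $a,b$ be arbitrary. Left and right translations commute, so
$[Y_a,Y'_b]=h([D_a,L_b]-[D'_b,R_a])$. Apply both commutators to $f$ and
evaluate at $\pi$. If $\pi(a)=b$, the results are
$\sum_{x\neq b}f(s_{bx}\pi)$ and $\sum_{x\neq a}f(\pi s_{ax})$. Otherwise
they are $-f(s_{b\,\pi(a)}\pi)$ and $-f(\pi s_{a\,\pi^{-1}(b)})$. They agree
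in both cases because $\pi s_{ax}=s_{\pi(a)\pi(x)}\pi$.
\end{proof}

\begin{prps}\label{free}
Every function $\I_n\to\F((h))$ extends to exactly one solution $f$. This
solution satisfies $f(\pi^{-1})=f(\pi)$, and it takes values in $\F[[h]]$
if the given function does.
\end{prps}

\begin{proof}
Put $\Omega_a=Y_a-Y'_a$ and $\Omega=\sum_aa\,\Omega_a$. At $h=0$ the
operator $\Omega$ multiplies $f(\pi)$ by
$\sum_b(\pi^{-1}(b)-\pi(b))E_b$, which vanishes only for $\pi\in\I_n$. So if
$0\neq f\in\ker\Omega$, the lowest non-zero coefficient of $f$ in $h$ is
supported on $\I_n$. Restriction to $\I_n$ is thus injective on
$\ker\Omega$ and preserves the order in $h$. In particular
$\dim\ker\Omega\leq|\I_n|$.

Let $V_\pm$ be the $\pm1$-eigenspaces of $J$. Then
$\dim V_+-\dim V_-=|\I_n|$. Every $\Omega_a$ anticommutes with $J$, so
$\Omega$ maps $V_+$ to $V_-$, and $\dim(\ker\Omega\cap V_+)\geq|\I_n|$.
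Consequently $\ker\Omega\subseteq V_+$, and the restriction map is bijective.

By Lemma~\ref{commute}, each $\Omega_a$ maps $\ker\Omega$ into
$\ker\Omega\cap V_-=0$. Hence $\ker\Omega$ is exactly the space of solutions.
\end{proof}

\begin{dfnt}[fundamental solution]
For $\iota\in\I_n$, let $K(\,\cdot\,,\iota)=\sum_{j\geq0}h^jK_j(\,\cdot\,,\iota)$
be the solution that equals $1$ at $\iota$ and $0$ at all other involutions.
\end{dfnt}

\section{Reductions and thread graphs}\label{sec:red}

The \emph{designated node} of a permutation $\pi\notin\I_n$ is its smallest
active node.

\begin{dfnt}[reduction]\label{reduction}
A \emph{reduction} $W:\pi\to\iota$ of length $|W|=j$ is a sequence
$(b_1,\epsilon_1),\dots,(b_j,\epsilon_j)$ of nodes and signs with the
following property. Put $\pi_0=\pi$. For $i=1,\dots,j$, the permutation
$\pi_{i-1}$ is not an involution, its designated node $a_i$ differs from
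$b_i$, and
\[
\pi_i=s_{a_ib_i}\pi_{i-1}\quad\text{if }\epsilon_i=+1,\qquad
\pi_i=\pi_{i-1}s_{a_ib_i}\quad\text{if }\epsilon_i=-1.
\]
The last permutation is $\pi_j=\iota\in\I_n$. The \emph{weight} of $W$ is
\[
[W]:=\prod_{i=1}^j\frac{\epsilon_i}
{(E_{a_i}-E_{b_i})\big(E_{\pi_{i-1}(a_i)}-E_{\pi_{i-1}^{-1}(a_i)}\big)}\;.
\]
Step $i$ is a \emph{cut} if $a_i,b_i$ lie in one cycle of $\pi_{i-1}$, and a
\emph{join} otherwise.
\end{dfnt}

Applying \eqref{rec} repeatedly at the designated node gives
\begin{equation}\label{Kj}
K_j(\pi,\iota)=\sum_{W:\pi\to\iota,\ |W|=j}[W]\;.
\end{equation}
For $n\geq4$ there are arbitrarily long reductions, and their weights have
poles of arbitrarily high order. However, by Proposition~\ref{free} the same
$K_j$ can be computed at any other active node. We adapt this choice to the
pole under inspection.

\begin{dfnt}[thread graph]
For $\iota\in\I_n$, let $X_\iota$ be the set of two-element sets $\{u,v\}$
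of nodes with $\iota(\{u,v\})\neq\{u,v\}$. A \emph{thread graph} for $\iota$
is a subset $\Gamma\subseteq X_\iota$. We write
$E_\Gamma=\prod_{\{u,v\}\in\Gamma,\,u<v}E_{uv}$.
\end{dfnt}

Thus a thread never runs parallel to a chord (a $2$-cycle of $\iota$) and
never connects two fixed points. If $\iota$ has $k$ chords, then
\begin{equation}\label{count}
|X_\iota|=\binom n2-k-\binom{n-2k}{2}=2k(n-k-1)\;.
\end{equation}

\begin{prps}\label{poles}
The function $K_j(\pi,\iota)$ has at most a simple pole along $E_u=E_v$. It
has no pole there unless $\{u,v\}\in X_\iota$.
\end{prps}

\begin{proof}
Fix $u,v,\iota$ and use induction on $j$. If $j=0$ or $\pi\in\I_n$, then
$K_j(\pi,\iota)$ is constant. Otherwise we distinguish two cases.

\smallskip\noindent\textbf{Case I:} There is an active node
$a\notin\{u,v\}$ with $\{\pi(a),\pi^{-1}(a)\}\neq\{u,v\}$. Then \eqref{rec}
at $a$ expresses $K_j(\pi,\iota)$ through values of
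$K_{j-1}(\,\cdot\,,\iota)$, and no denominator equals $\pm E_{uv}$. The
induction hypothesis gives the claim.

\smallskip\noindent\textbf{Case II:} Every active node outside $\{u,v\}$ has
$u$ and $v$ as its two neighbours. Each cycle of length at least three
contains such a node, and so contains $u$ and $v$. There is therefore
exactly one such cycle, and it has the form $(u\,x\,v)$, $(u\,v\,x)$ or
$(u\,x\,v\,y)$.

Apply \eqref{rec} at $a=u$. The denominator $E_{uv}$ occurs only in the term
$b=v$, and the other terms are covered by induction. The numerator of that
term is
\[
K_{j-1}(s_{uv}\pi,\iota)-K_{j-1}(\pi s_{uv},\iota)\;.
\]
For each of the three forms of the cycle, $s_{uv}\pi$ and $\pi s_{uv}$ are
involutions that pair $x$ with $u$ or $v$. The numerator is thus a constant.
It vanishes if $\iota$ preserves $\{u,v\}$, because then neither of these
involutions equals $\iota$.
\end{proof}

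To pass from poles to thread graphs we use a known fact about power ideals
(see Ardila and Postnikov \cite{AP}). We give the deletion--contraction
argument, since we need it over $\mathbb Z$. For $\xi\in\mathbb Q^n$, let
$\deg_\xi P$ be the degree of $P(E+\tau\xi)$ in $\tau$.

\begin{lmm}\label{squarefree}
Let $X$ be a finite list of forms $E_{ab}$ with $a\neq b$, possibly with
repetitions, and let $\Pi$ be their product. If
$P\in\mathbb Z[E_1,\dots,E_n]$ satisfies $\deg_\xi P\leq\deg_\xi\Pi$ for all
$\xi$, then $P$ is an integer combination of products over sublists of $X$.
\end{lmm}

\begin{proof}
We use induction on the length of $X$. If $X$ is empty, $P$ is constant.
Otherwise remove one form $E_{uv}$ to get a list $X'$, and denote the
substitution $E_v\mapsto E_u$ by a bar. For $\xi_u=\xi_v$ we have
\[
\deg_\xi\bar P\leq\deg_\xi P\leq\#\{\alpha\in X':\alpha(\xi)\neq0\}.
\]
So $\bar P$ satisfies the hypothesis for the list of non-zero $\bar\alpha$
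with $\alpha\in X'$. Hence $\bar P=\bar Q$ for an integer combination $Q$ of
products over sublists of $X'$, and $P-Q=E_{uv}P'$ with
$P'\in\mathbb Z[E_1,\dots,E_n]$. Since $\deg_\xi$ is additive on products,
$\deg_\xi P'\leq\deg_\xi(\Pi/E_{uv})$ for all $\xi$. Now apply the induction
hypothesis to $P'$ and $X'$.
\end{proof}

\begin{prps}\label{finite}
There are integers $m_\Gamma(\pi,\iota)$ such that
\begin{equation}\label{threads}
K_j(\pi,\iota)=\sum_{\Gamma\subseteq X_\iota,\ |\Gamma|=2j}
\frac{m_\Gamma(\pi,\iota)}{E_\Gamma}\;.
\end{equation}
In particular, if $\iota$ has $k$ chords, then $K(\pi,\iota)$ is a
polynomial in $h$ of degree at most $k(n-k-1)$.
\end{prps}

\begin{proof}
By \eqref{Kj}, $K_j(\pi,\iota)$ is an integer combination of products of
$2j$ factors $1/E_{ab}$. The $E_{ab}$ are prime in
$\mathbb Z[E_1,\dots,E_n]$, so Proposition~\ref{poles} shows that
$P=E_{X_\iota}K_j(\pi,\iota)$ lies in this ring. After the shift
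$E\mapsto E+\tau\xi$, each weight $[W]$ stays bounded as $\tau\to\infty$.
Hence $\deg_\xi P\leq\deg_\xi E_{X_\iota}$. Apply Lemma~\ref{squarefree},
divide by $E_{X_\iota}$ and take the homogeneous part of degree $-2j$. This
gives \eqref{threads}. By \eqref{count} the sum is empty for $j>k(n-k-1)$.
\end{proof}

\section{Pockets and Catalan tuples}\label{sec:pockets}

Let $d(\pi,\rho)=n-c(\pi\rho^{-1})$ be the least number of transpositions
that lead from $\pi$ to $\rho$. This is a metric on $S_n$, and \eqref{Kj}
shows that $K_j(\pi,\iota)=0$ for $j<d(\pi,\iota)$. We now evaluate the
coefficient with $j=d(\pi,\iota)$ for a class of pairs $(\pi,\iota)$.

\begin{dfnt}[pocket, simple pair]
The \emph{pockets} of $(\pi,\iota)\in S_n\times\I_n$ are the cycles of
$\pi\iota$. The pair is \emph{simple} if there are no nodes $x\neq y$ such
that $x,y$ share a pocket and $\iota(x),\iota(y)$ also share a pocket.
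\end{dfnt}

If $\iota$ has no fixed points, we form the \emph{pocket graph}. Its
vertices are the pockets, and each chord is an edge between the pockets of
its two ends. The pair is simple exactly when this graph has neither loops
nor multiple edges.

We recall some notions from \cite[Sec.~3]{dJHW}. The set $\mathcal C_r$ of
Catalan tuples consists of the $(e_0,\dots,e_r)\in\mathbb N_0^{r+1}$ with sum
$r$ and $e_0+\dots+e_l>l$ for $l<r$. For $r\geq1$, each of them is uniquely
of the form
\[
\tilde e\circ\tilde f=(e_0+1,e_1,\dots,e_l,f_0,\dots,f_{r-l-1}),\qquad
\tilde e\in\mathcal C_l,\quad\tilde f\in\mathcal C_{r-l-1}.
\]
A tuple in $\mathcal C_r$ encodes a \emph{direct tree} DT and an
\emph{opposite tree} OT on $\{0,\dots,r\}$, which we describe recursively.
For $r=0$ they have no edges. For $\tilde e\circ\tilde f$, place the
respective tree of $\tilde e$ on $\{0,\dots,l\}$ and that of $\tilde f$ on
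$\{l+1,\dots,r\}$. Then add the edge $(0,l+1)$ in the direct case and the
edge $(0,r)$ in the opposite case. For a pocket $(u_0\,u_1\dots u_r)$ put
$v_i=\iota(u_i)$ and
\[
F(u_0,\dots,u_r):=\sum_{\tilde e\in\mathcal C_r}\;
\prod_{(p,q)\in\mathrm{DT}_{\tilde e}}\frac1{E_{u_pu_q}}
\prod_{(p,q)\in\mathrm{OT}_{\tilde e}}\frac1{E_{v_pv_q}}\;.
\]
Then $F(u_0)=1$, and the unique factorisation gives
\begin{equation}\label{Frec}
E_{v_0v_r}\,F(u_0,\dots,u_r)=\sum_{l=0}^{r-1}
\frac{F(u_0,\dots,u_l)\,F(u_{l+1},\dots,u_r)}{E_{u_0u_{l+1}}}\;.
\end{equation}

\begin{prps}\label{catalan}
Let $(\pi,\iota)$ be simple and $\delta=d(\pi,\iota)$. For any choice of a
first node $u_0$ in each pocket,
\begin{equation}\label{product}
K_\delta(\pi,\iota)=\prod_{\textup{pockets }(u_0\dots u_r)}F(u_0,\dots,u_r)\;.
\end{equation}
\end{prps}

\begin{proof}
By Lemma~\ref{commute}, $Y'_aK(\,\cdot\,,\iota)$ is again a solution.
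Expanding it in the fundamental solutions gives
\begin{equation}\label{bloch}
\big(E_{\iota(a)}-E_{\pi^{-1}(a)}\big)K(\pi,\iota)
=\sum_{b\neq a}\frac{h}{E_{ab}}\Big(K(s_{ab}\pi,\iota)
-\sum_{\kappa\in\I_n}K(\pi,\kappa)K(s_{ab}\kappa,\iota)\Big),
\end{equation}
an instance of Bloch's equation in perturbation theory \cite{Bloch}.

We claim that the sum over $\kappa$ does not contribute at order $h^\delta$.
Including the prefactor $h$, the term $\kappa=\iota$ has order at least
$\delta+2$. Any other term has order at least
$d(\pi,\kappa)+d(\kappa,\iota)\geq\delta$. Suppose that equality holds here,
and put $\sigma=\kappa\iota\neq\mathrm{id}$. Then
$\pi\iota=(\pi\kappa)\sigma$ arises from $\sigma$ by
$d(\pi,\kappa)=c(\sigma)-c(\pi\iota)$ transpositions. All of them must join
cycles, so every cycle of $\sigma$ lies within a pocket. Choose $x$ with
$y:=\sigma(x)\neq x$. Then also $\sigma(\iota(y))=\iota(x)$, which
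contradicts simplicity. This proves the claim.

Now use induction on $\delta$, the case $\delta=0$ being trivial. Take a
pocket $(u_0\dots u_r)$ with $r\geq1$ and put $a=u_0$. Then $\iota(a)=v_0$
and $\pi^{-1}(a)=v_r$. We have $d(s_{ab}\pi,\iota)=\delta+1$ unless
$b=u_{l+1}$ for some $0\leq l<r$. In that case the distance is $\delta-1$
and the pocket splits into $(u_0\dots u_l)$ and $(u_{l+1}\dots u_r)$. The
other pockets are unchanged, so the new pair is simple. By the induction
hypothesis and \eqref{Frec}, the coefficient of $h^\delta$ in \eqref{bloch}
gives \eqref{product}.
\end{proof}

\section{The expansion of $G_\pi$ in every topology}\label{sec:main}

We return to the measure \eqref{measure}. All the notions above apply to any
subset of the nodes with its induced order. We write $\pi|_B$ for the
restriction of $\pi$ to an invariant subset $B$.

\begin{dfnt}[reduction table]\label{table}
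Let $W:\pi\to\iota$ be a reduction and $\B$ a partition of the nodes into
$\iota$-invariant blocks. The \emph{components} of $(W,\B)$ are the classes
of the equivalence relation generated by the blocks of $\B$ and the pairs
$\{a_i,b_i\}$ of $W$. We call $(W,\B)$ a \emph{reduction table} for $\pi$ if
it has only one component and $|W|\leq k(n-k-1)$, where $k$ is the number of
chords of $\iota$. Its \emph{genus} is
\[
\gamma(W,\B):=\#\{\text{cuts of }W\}-|\B|+1\;.
\]
The finite set of all reduction tables for $\pi$ is denoted by
$\mathcal T_\pi$.
\end{dfnt}

The genus is non-negative. Indeed, add the pairs $\{a_i,b_i\}$ to $\B$ in
decreasing order of $i$. Just before the $i$-th pair is added, the classes
are $\pi_i$-invariant. If step $i$ is a join, then $a_i,b_i$ lie in one cycle
of $\pi_i$ and no classes merge. So there are at least $|\B|-1$ cuts.

\begin{thrm}\label{main}
Let $\N\geq n$ and $\lambda\geq0$, and let $E_1,\dots,E_n$ be pairwise
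different. For every $\pi\in S_n$, the moment $M(\pi)$ of the quartic matrix
model is given by \eqref{main-M} and \eqref{Kj}, and the cumulant is
\begin{equation}\label{main-G}
G_\pi=\sum_{(W,\B)\in\mathcal T_\pi}
\frac{(-\lambda)^{|W|}}{\N^{2\gamma(W,\B)}}\,[W]\prod_{B\in\B}G_{\iota|_B}\;,
\end{equation}
where $\iota$ is the end point of $W$. For every genus $g\geq0$,
\begin{equation}\label{main-g}
G^{(g)}_\pi=\sum_{(W,\B)\in\mathcal T_\pi}(-\lambda)^{|W|}\,[W]
\sum_{\substack{g_B\geq0\\ \sum_Bg_B=g-\gamma(W,\B)}}\;
\prod_{B\in\B}G^{(g_B)}_{\iota|_B}\;.
\end{equation}
For fixed $\iota$, $\B$ and $|W|=j$, the weights in these sums add up to an
integer combination of the $1/E_\Gamma$, where $\Gamma$ runs over the thread
graphs for $\iota$ with $2j$ threads.
\end{thrm}

\begin{proof}
\textbf{Moments.} By Proposition~\ref{finite}, $K$ is a polynomial in $h$, so
we may evaluate it at $h=-\lambda/\N$. The functions $M$ and
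$\sum_\iota K(\,\cdot\,,\iota)M(\iota)$ agree on $\I_n$, and both satisfy
\eqref{rec} at the designated node of each $\pi\notin\I_n$. Their difference
is therefore annihilated by a square matrix $1-hU$, indexed by
$S_n\setminus\I_n$, where $U$ depends only on $E_1,\dots,E_n$. This matrix is
invertible for all but finitely many $\lambda$. Both functions are continuous
in $\lambda\geq0$ by dominated convergence, so they agree for all
$\lambda\geq0$. This is \eqref{main-M}.

\smallskip\noindent\textbf{Components.} Let $K(\pi,\iota,\B)\in\F[[h]]$ be
the sum of $h^{|W|}[W]$ over the reductions $W:\pi\to\iota$, of any length,
for which $(W,\B)$ has one component. We claim that, for every $\B$,
\begin{equation}\label{factor}
K(\pi,\iota)=\sum_{\mathcal A}\prod_{A\in\mathcal A}
K(\pi|_A,\iota|_A,\B|_A)\;,
\end{equation}
where $\mathcal A$ runs over the partitions of the nodes into
$\pi$-invariant unions of blocks of $\B$.

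The components of a pair $(W,\B)$ are invariant under $\iota$ and under all
transpositions of $W$, so they form such a partition. The steps within a
component $A$ form a reduction of $\pi|_A$, because the smallest active node
is also the smallest active node of its own component. Conversely, given
reductions of the $\pi|_A$, there is exactly one way to interleave them to a
reduction of $\pi$: always take the next step in the block that contains the
smallest active node. Lengths add and weights multiply. This proves
\eqref{factor}.

The partition with one block contributes $K(\pi,\iota,\B)$ to \eqref{factor}.
A union of thread graphs for the $\iota|_A$ is a thread graph for $\iota$. By
Proposition~\ref{finite} and induction on $n$, the coefficient of $h^j$ in
$K(\pi,\iota,\B)$ therefore has the form \eqref{threads}. This proves the
last assertion of the theorem. By \eqref{count}, it also shows that we may
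restrict the sum defining $K(\pi,\iota,\B)$ to $(W,\B)\in\mathcal T_\pi$.

\smallskip\noindent\textbf{Cumulants.} Let $C(\pi)=\N^{2-n-c(\pi)}G_\pi$ be
the unscaled cumulant. The measure is invariant under conjugation by diagonal
unitary matrices. So the cumulant of the $\Phi_{a\pi(a)}$ with $a\in A$
vanishes unless $A$ is $\pi$-invariant, and
\begin{equation}\label{momcum}
M(\pi)=\sum_{\mathcal A}\prod_{A\in\mathcal A}C(\pi|_A)\;,
\end{equation}
where $\mathcal A$ runs over all partitions into $\pi$-invariant blocks.
Insert \eqref{momcum} for $M(\iota)$ into \eqref{main-M} and use
\eqref{factor}. The result is \eqref{momcum} with $C$ replaced by
\[
\tilde C(\pi):=\sum_{\iota,\B}K(\pi,\iota,\B)\prod_{B\in\B}C(\iota|_B)\;.
\]
Since \eqref{momcum} determines $C$ by induction on $n$, we get
$C=\tilde C$. After the rescaling \eqref{defG}, a table carries $\N$ to the
power
\[
c(\pi)-c(\iota)-|W|+2|\B|-2=-2\gamma(W,\B),
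\]
because $c(\iota)-c(\pi)$ is the number of cuts minus the number of joins.
This is \eqref{main-G}.

\smallskip\noindent\textbf{Genus.} Replace $E$ by $r$ copies of itself and
$\N$ by $r\N$. This changes neither the weights nor the $G^{(g)}$, in which
internal faces contribute only averages over the eigenvalues of $E$. Each
Taylor coefficient of \eqref{main-G} at $\lambda=0$ becomes a polynomial
identity in $r^{-2}$, valid for all $r\geq1$. Comparing coefficients gives
\eqref{main-g}.
\end{proof}

\begin{corl}
Let $\iota$ have no fixed points, let the pocket graph of $(\pi,\iota)$ be
connected and simple, and define $g$ by $2-2g=c(\pi)-\frac n2+c(\pi\iota)$.
Then the coefficient of $\prod_{\textup{chords }(ab)}G^{(0)}_{(ab)}$ in
\eqref{main-g} is
\[
(-\lambda)^{n-c(\pi\iota)}\prod_{\textup{pockets }(u_0\dots u_r)}F(u_0,\dots,u_r)\;.
\]
For $g=0$ and $\pi=(1\,2\dots n)$ there are no other terms, and
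\eqref{main-g} is the sum over nested Catalan tables of
\textup{\cite[Theorem~5.5]{dJHW}}.
\end{corl}

\begin{proof}
Let $\B$ consist of the chords. The pocket graph is connected exactly when
$\pi$ and $\iota$ generate a transitive group. So every pair $(W,\B)$ has one
component. Its genus is $g$ exactly when $|W|=n-c(\pi\iota)=d(\pi,\iota)$,
and Proposition~\ref{catalan} gives the first claim.

Now let $g=0$ and $\pi=(1\,2\dots n)$. A table of genus zero satisfies
\[
\#\text{cuts}=|\B|-1\leq c(\iota)-1=\#\text{cuts}-\#\text{joins}.
\]
Hence there are no joins, and the blocks of $\B$ are the cycles of $\iota$.
One-point functions vanish, so only $\iota$ without fixed points contribute,
and $|W|=\frac n2-1$. From $d(\pi,\iota)\leq|W|$ we see that the connected
pocket graph, which has $\frac n2$ edges, has at least $\frac n2+1$ vertices.
It is thus a tree, which means that the chords do not cross. Start the pocket
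containing the node $1$ at that node, and every other pocket at its end of
the chord leading towards the first pocket. Choosing the tree and one Catalan
tuple for each pocket is choosing a nested Catalan table, and the resulting
monomial is that of \cite[Definition~5.1]{dJHW}.
\end{proof}

\appendix

\section{Examples}\label{app:ex}

\begin{exm}[one chord]\label{ex:one}
Let $\iota=s_{uv}$ and $\varphi(z)=(z-E_u)(z-E_v)$. If $\pi$ has exactly one
cycle $Z$ of length greater than one, and $u,v\in Z$, then
\[
K(\pi,s_{uv})=\prod_{x\in Z\setminus\{u,v\}}\frac{h}{\varphi(E_x)}\;.
\]
For all other $\pi$ it is zero. In particular the degree bound $n-2$ is
attained for $k=1$.

To see this, call the proposed function $f$. It has the right values on
$\I_n$, so it suffices to check \eqref{rec} at an active node $a$. Put
$p=\pi^{-1}(a)$ and $q=\pi(a)$. For $b\neq p,q$, the permutations
$s_{ab}\pi$ and $\pi s_{ab}$ have the same cycle type and the same fixed
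points, so their contributions cancel. The remaining permutations arise by
taking one node $x\in\{a,p,q\}$ out of its cycle, which multiplies $f$ by
$\varphi(E_x)/h$. The right-hand side of \eqref{rec} is thus
\[
f(\pi)\Big(\frac{\varphi(E_a)-\varphi(E_q)}{E_{aq}}
-\frac{\varphi(E_a)-\varphi(E_p)}{E_{ap}}\Big)=E_{qp}\,f(\pi)\;.
\]
\end{exm}

\begin{exm}[four nodes]
Here only reductions of length at most two are needed. Put
\[
\hat G_{ab|xy}=G_{(ab)}G_{(xy)}+\N^{-2}G_{(ab)(xy)},\qquad
\hat G_{ab|x|y}=G_{(ab)}G_{(x)(y)}+\N^{-2}G_{(ab)(x)(y)}.
\]
Theorem~\ref{main} gives the exact identities
\begin{align*}
G_{(1234)}&=-\lambda\,\frac{\hat G_{12|34}-\hat G_{14|23}}{E_{13}E_{24}}
+\frac{\lambda^2}{\N^2}\sum_{\{a,b\}}
\frac{\hat G_{ab|x|y}}{E_{ax}E_{ay}E_{bx}E_{by}}\;,\\
G_{(123)(4)}&=-\lambda\sum_{\{a,b\}\not\ni4}\frac{\hat G_{ab|x|4}}{E_{ax}E_{bx}}
+\lambda^2\sum_{\{a,b\}\not\ni4}
\frac{\hat G_{ab|x4}}{E_{ax}E_{a4}E_{bx}E_{b4}}\;,
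\end{align*}
where $x,y$ denote the remaining nodes. The last sum attains the bound for
$(n,k)=(4,2)$.
\end{exm}

\begin{exm}[multiplicity two]\label{ex:two}
Let $n=5$ and $\iota=(12)(34)$; we omit fixed points from the notation. Put
\[
A=\frac1{E_{13}E_{24}},\quad B=\frac1{E_{14}E_{23}},\quad
P=\frac1{E_{15}E_{25}},\quad Q=\frac1{E_{35}E_{45}}.
\]
Up to inversion, $K_1(\,\cdot\,,\iota)$ is non-zero only at $(1234)$,
$(1243)$, $(125)(34)$ and $(12)(345)$, with values $A$, $B$, $P$ and $Q$.
From \eqref{rec} one finds successively:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|}\hline
j&\pi&K_j(\pi,\iota)\\\hline
2&(123),\ (124),\ (134),\ (234)&AB\\
 &(12345)&AP+Q/(E_{13}E_{25})\\
 &(15234)&AP\\
 &(12354)&AQ\\
 &(125),\ (135),\ (235),\ (14235),\ (14523),\ (15423)&0\\\hline
3&(1234)&APQ\\
 &(1423)&0\\
 &(1235)&ABP+AQ/(E_{14}E_{25})\\
 &(1523)&ABP\\\hline
\end{array}
\]
One more step gives
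\[
K_4((123),\iota)=\frac1{E_{23}}
\Big(\frac{APQ}{E_{14}}+\frac{AQ}{E_{14}E_{25}E_{15}}\Big)
=2\,ABPQ=\frac{2}{E_{X_\iota}}\;.
\]
This attains the bound for $(n,k)=(5,2)$. As $X_\iota$ is the only thread
graph with eight threads, its multiplicity in \eqref{threads} must be $2$.

The same happens for $n=6$, where the moments are not identically zero. Let
$\pi$ and $\iota$ fix the node $6$. The limit $E_6\to\infty$ removes exactly
the reductions and thread graphs that involve this node, so the same graph
again has multiplicity $2$.
\end{exm}

\section{Derivation of the recurrence}\label{app:rec}

We use the method of \cite{GW}, which rests on the Ward identity of
\cite{DGMR}. By continuity we may assume that all of $E_1,\dots,E_\N$ are
different. With $\partial_{xy}=\partial/\partial\Phi_{xy}$, integration by
parts gives, for any polynomial $f$,
\begin{align}
\N\big\langle\big((E_x+E_y)\Phi_{xy}+\lambda(\Phi^3)_{xy}\big)f\big\rangle
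&=\langle\partial_{yx}f\rangle,\label{DS}\\
\N E_{ab}\langle(\Phi^2)_{ab}f\rangle&=\langle\nabla_{ab}f\rangle,\qquad
\nabla_{ab}:=\sum_{x=1}^{\N}(\Phi_{xb}\partial_{xa}-\Phi_{ax}\partial_{bx}).
\label{Ward}
\end{align}
For \eqref{Ward}, note that the vector field $\nabla_{ab}$ has no divergence,
annihilates $\Tr\Phi^4$ and sends $\Tr(E\Phi^2)$ to $E_{ab}(\Phi^2)_{ab}$.

Let $a$ be active, and put $p=\pi^{-1}(a)$, $q=\pi(a)$ and
$f=\prod_{x\neq p,a}\Phi_{x\pi(x)}$. The index $a$ does not occur in $f$.
Apply \eqref{DS} with $(x,y)=(a,q)$ to $\Phi_{pa}f$, and with $(x,y)=(p,a)$
to $\Phi_{aq}f$. Both right-hand sides vanish because $p\neq q$. The
difference is
\[
E_{qp}M(\pi)=-\lambda\sum_{b=1}^{\N}
\big\langle\big((\Phi^2)_{ab}\Phi_{pa}\Phi_{bq}
-(\Phi^2)_{ba}\Phi_{pb}\Phi_{aq}\big)f\big\rangle\;.
\]
The term $b=a$ is zero. By \eqref{Ward}, any other term of the sum equals
\[
\frac1{\N E_{ab}}\big\langle\nabla_{ab}(\Phi_{pa}\Phi_{bq}f)
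+\nabla_{ba}(\Phi_{pb}\Phi_{aq}f)\big\rangle\;.
\]
The monomials $\Phi_{pb}\Phi_{bq}f$ and $\Phi_{pa}\Phi_{aq}f$ each occur here
twice, with opposite signs. If $b$ is not a node, nothing else occurs. If $b$
is a node, then $\nabla_{ab}$ also replaces the row index $b$ in $\Phi_{pa}f$
by $a$, which contributes $-M(\pi s_{ab})$. Likewise $\nabla_{ba}$ replaces
the column index $b$ in $\Phi_{aq}f$ by $a$, which contributes
$M(s_{ab}\pi)$. This proves \eqref{rec}.

\end{document}
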